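\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\numberwithin{equation}{section}

\title[Absolutely minimising extensions by folding]{Absolutely minimising Lipschitz extensions by folding strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciosmak recently proved that Hilbert-valued Lipschitz data on a closed
subset of a Hilbert space always admit an absolutely minimising
extension, and that saturated extensions are dense among the optimal
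ones when the domain is connected and the target has dimension at least
two. We give a short proof of both theorems, without separability or
boundedness assumptions. Apart from Baire category and weak compactness,
the only result we quote is Kirszbraun's theorem. The basic construction
folds a thin rectangle into the target. By the pigeonhole principle,
a boundary that cuts across this rectangle contains two points whose
distance is preserved.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Kirszbraun and Valentine \cite{Kirszbraun,Valentine},
a Hilbert-valued Lipschitz map on a subset of a Hilbert space has a
global extension with the same constant. Naor and Sheffield
\cite[Question~2]{NaorSheffield} asked whether this extension can be
made best possible on all open sets at once. Ciosmak \cite{Ciosmak}
showed that it can. The purpose of this note is to give a much shorter
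proof.

Throughout, $X$ and $Y$ are real Hilbert spaces, and $\Lip(f,B)$ is the
least Lipschitz constant of $f$ on $B$, taken to be zero if $B$ has
fewer than two points. Let $A\subset X$ be closed and let
$u\colon A\to Y$ be Lipschitz. An extension $\widetilde u\colon X\to Y$
of $u$ is an \emph{absolutely minimising Lipschitz extension} (AMLE) if
$\Lip(\widetilde u,X)=\Lip(u,A)$ and
\begin{equation}\label{eq:amle}
 \Lip(\widetilde u,V)=\Lip(\widetilde u,\partial V)
 \quad\text{for all nonempty open }V\subset X\setminus A.
\end{equation}
Unbounded and disconnected sets $V$ are included.

\begin{theorem}[Existence \cite{Ciosmak}]\label{thm:closed}
For all real Hilbert spaces $X$ and $Y$, each Lipschitz map from a
closed subset of $X$ into $Y$ has an AMLE.
\end{theorem}

When $\dim Y\geq2$, existence follows from a stronger statement.
Following \cite{Ciosmak}, we call an $L$-Lipschitz map
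$\widetilde u\colon\cl\Omega\to Y$ \emph{saturated with constant $L$}
on an open set $\Omega$ if both sides of \eqref{eq:amle} equal $L$ for
all nonempty open $V\subset\Omega$.

\begin{theorem}[Density of saturated extensions \cite{Ciosmak}]\label{thm:domain}
Suppose that $\dim Y\geq2$ and that $\Omega\subsetneq X$ is a nonempty
connected open set. Let $v\colon\cl\Omega\to Y$ be Lipschitz, with
$\Lip(v,\cl\Omega)=\Lip(v,\partial\Omega)=L$. For every nonempty compact
$Q\subset\cl\Omega$ and every $\varepsilon>0$, some map
$\widetilde u\colon\cl\Omega\to Y$ is saturated with constant $L$ on
$\Omega$, equals $v$ on $\partial\Omega$, and satisfies
$\sup_Q\|\widetilde u-v\|<\varepsilon$.
\end{theorem}

For real-valued data, existence goes back to Aronsson \cite{Aronsson}.
It was extended to length spaces in \cite{Milman,Juutinen,PSSW}, and
\cite{ACJ} surveys the theory. Tree-valued maps are treated in
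\cite{NaorSheffield}, and Euclidean targets are studied in
\cite{SheffieldSmart}. Baire category was used by Kirchheim, Spadaro and
Sz\'ekelyhidi \cite{KSS} to produce length-preserving extensions, and by
Bargetz and Dymond \cite{BargetzDymond} to show that typical
nonexpansive maps have Lipschitz constant one locally. Neither of these
properties controls the Lipschitz constant on boundaries.

The proof in \cite{Ciosmak} prescribes piecewise isometric values on
nested polyhedra of growing dimension. It uses Brehm's theorem
\cite{Brehm} in an enlarged target and maintains uniform margins against
the boundary data. Nonseparable sources are then reached by induction on
the density, through subspaces chosen to reflect all boundary
constraints. For separable sources, the end of
\cite[Section~9]{Ciosmak} also announces, without details, a category
argument based on Brehm's theorem in the plane and a nonseparation lemma.

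Our proof is a category argument as well, and runs as follows for $L=1$.
Call a point \emph{free} if some extension is strictly contracting near
it. Along a segment of free points, a small perturbation makes a given
extension piecewise isometric on a thin rectangle. If this rectangle has
$M$ isometric pieces, a boundary separating its ends meets $M+1$
parallel lines in it, and so meets one piece twice. Consequently, for a
generic extension, a boundary with Lipschitz constant below one cannot
cut a given separable section of the free set. By compactness, one such
section already forces Lipschitz constant one on every extension, and
this excludes the boundary altogether. The conclusion depends only on
the values on the section. We may therefore freeze these values and
repeat, which handles nonseparable sources.

Several ingredients are borrowed, and all are proved again below. From
\cite{Ciosmak} we take the idea that strictly contracting boundaries
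cannot cross isometric planar pieces, the replacement in
Lemma~\ref{lem:replace}, the estimate \eqref{eq:gap}, the reflection
argument in Lemma~\ref{lem:witness}, and the reduction to components.
Creating room by averaging extensions, and indexing category conditions
by pairs of points, follow \cite{KSS}. Folding along a perpendicular
bisector is a standard device in proofs of Brehm's theorem. The scalar
case is the classical Perron argument. The simplification comes from the
pigeonhole argument on a strip, the countable sets of
Lemma~\ref{lem:witness}, and the freezing recursion. Together they remove
Brehm's theorem, the triangulations, the auxiliary target, the analysis
of admissible values, the nonseparation lemmas and the compatible
subspaces. We do not recover the polyhedral description of the
extensions in \cite[Remark~6.5]{Ciosmak}.

Sections~\ref{sec:free} and~\ref{sec:strips} treat the free set and the
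strips. Theorem~\ref{thm:domain} is proved in
Sections~\ref{sec:separable} and~\ref{sec:nonseparable}, and
Theorem~\ref{thm:closed} in Section~\ref{sec:existence}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and conventions}
We write $B_r(x)$ for an open ball and $\cl B$ for the closure of $B$.
Boundaries are always taken in $X$. A map $f$ is \emph{strictly
contracting on $B$} if $\Lip(f,B)<1$. We use the following elementary
facts without comment. A continuous map has the same Lipschitz constant
on $B$ and on $\cl B$. A locally $k$-Lipschitz map on a convex set is
$k$-Lipschitz. Components of an open subset of a Hilbert space are open
and polygonally connected.

If $f\colon X\to Y$ is $1$-Lipschitz and $\Lip(f,B_r(x))\leq k\leq1$,
then splitting $[x,a]$ at distance $r$ from $x$ gives
\begin{equation}\label{eq:gap}
 \|f(x)-f(a)\|\leq\|x-a\|-(1-k)r\qquad(a\notin B_r(x)).
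\end{equation}

\subsection{Extension and pasting}

\begin{theorem}[Kirszbraun--Valentine \cite{Kirszbraun,Valentine}]
A $k$-Lipschitz map from an arbitrary subset of $X$ into $Y$ is the
restriction of a $k$-Lipschitz map $X\to Y$.
\end{theorem}

\begin{lemma}[Pasting]\label{lem:pasting}
Let $V_i\subset X$ be pairwise disjoint open sets, and let
$B\subset X\setminus\bigcup_iV_i$ contain every $\partial V_i$. If
$f\colon B\cup\bigcup_iV_i\to Y$ is $k$-Lipschitz on $B$ and on each
$\cl V_i$, then $f$ is $k$-Lipschitz.
\end{lemma}
\begin{proof}
Consider points $x,y$ that do not lie in the same $V_i$. Choose
$x'\in[x,y]\cap\partial V_i$ if $x\in V_i$, and put $x'=x$ if $x\in B$.
Choose $y'\in[x',y]\cap\partial V_j$ if $y\in V_j$, and put $y'=y$ if
$y\in B$. Now add the estimates for the pairs $(x,x')$, $(x',y')$ and
$(y',y)$.
\end{proof}

\section{Defects and the free set}\label{sec:free}

In Sections~\ref{sec:free}--\ref{sec:separable} we assume that
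$\dim X\geq2$ and $\dim Y\geq2$, and we fix a pair $(\Omega,v)$ such that
\begin{equation}\label{eq:setting}
 \begin{gathered}
 \Omega\subsetneq X\text{ is nonempty, connected and open},\\
 v\colon X\to Y\text{ is $1$-Lipschitz},\qquad
 \Lip(v,\partial\Omega)=1.
 \end{gathered}
\end{equation}
Let $\E=\E(\Omega,v)$ be the convex set of $1$-Lipschitz maps $X\to Y$
that equal $v$ outside $\Omega$. A \emph{defect} of $f\in\E$ is a
nonempty open set $V\subset\Omega$ with $\Lip(f,\partial V)<1$. Since
$\Lip(f,\partial V)\leq\Lip(f,V)\leq1$, a map without defects is
saturated with constant one.

The \emph{free set} $U$ is the union of all open subsets of $\Omega$ on
which some member of $\E$ is strictly contracting. We show that defects
lie in $U$, and that the closure of a defect must omit part of a fixed
countable set in each component of $U$.

\begin{lemma}[Replacement]\label{lem:replace}
If $V$ is a defect of $f\in\E$, then some $w\in\E$ is strictly
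contracting on $\cl V$. In particular, $V\subset U$.
\end{lemma}
\begin{proof}
On $V$, replace $f$ by a Kirszbraun extension of $f|_{\partial V}$. The
resulting map belongs to $\E$ by Lemma~\ref{lem:pasting}.
\end{proof}

\begin{lemma}[Countable witnesses]\label{lem:witness}
Each component $W$ of $U$ contains a countable set $Z$ such that
$\Lip(f,Z)=1$ for all $f\in\E$.
\end{lemma}
\begin{proof}
\emph{No member of $\E$ is strictly contracting on $W$.}
Suppose that $f\in\E$ and $k=\Lip(f,W)<1$. Then $W\neq\Omega$ by
\eqref{eq:setting}, so there is a point $q\in\Omega\cap\partial W$, and
$q\notin U$. Take $d>0$ with $B_{2d}(q)\subset\Omega$, and $x\in W$ with
$\|x-q\|<(1-k)d/8$. Put $r=\dist(x,X\setminus U)$. Then
$0<r<(1-k)d/8$ and $B_r(x)\subset W$. Choose $z\notin U$ with
$\|z-x\|<2r$, and note that $B_d(z)\subset\Omega$.

Let $x'=2z-x$ and $p=\frac12(f(x)+f(x'))$. For $a\notin\Omega$, the
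parallelogram identity gives
\begin{equation*}
 \tfrac12\bigl(\|x-a\|+\|x'-a\|\bigr)
 \leq\sqrt{\|z-a\|^2+4r^2}\leq\|z-a\|+\frac{2r^2}{d}.
\end{equation*}
Applying \eqref{eq:gap} at $x$ and the Lipschitz bound at $x'$, we obtain
\begin{equation*}
 \|p-v(a)\|\leq\|z-a\|+\frac{2r^2}{d}-\frac{(1-k)r}{2}
 \leq\|z-a\|-\eta,\qquad\eta=\frac{(1-k)r}{4}.
\end{equation*}
Hence the map equal to $p$ on $B_\eta(z)\subset\Omega$ and to $v$
outside $\Omega$ is $1$-Lipschitz. Its Kirszbraun extension belongs to
$\E$ and is constant near $z$, which contradicts $z\notin U$.

\emph{Compactness.}
For this step only, give $\E$ the topology of pointwise weak
convergence. The functions $f\mapsto\|f(x)-f(y)\|$ are lower
semicontinuous in this topology. Fix $a\notin\Omega$. Then $\E$ is a
closed subset of the product of the weakly compact balls
$\{p\in Y\mid\|p-v(a)\|\leq\|x-a\|\}$, $x\in X$, and is therefore
compact. By the first step, for each $n\geq1$ the open sets
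\begin{equation*}
 \{f\in\E\mid\|f(x)-f(y)\|>(1-1/n)\|x-y\|\},\qquad x,y\in W,
\end{equation*}
cover $\E$. Choose a finite subcover for each $n$, and let $Z$ consist
of all the points $x,y$ used.
\end{proof}

\section{Folded strips}\label{sec:strips}

Let $I=[x,y]\subset X$ with $x\neq y$, and let $e$ be a unit vector
orthogonal to $y-x$. For $h>0$ consider the strip $R_h=I+[0,h]e$. We say
that $g\colon R_h\to Y$ is \emph{folded with $M$ pieces} if it is
$1$-Lipschitz and $R_h$ is a union of $M$ sets, on each of which $g$
preserves distances. The pieces are not required to have any particular
shape. The next lemma is the only place where $\dim Y\geq2$ is needed.

\begin{lemma}[Folding]\label{lem:fold}
Let $f\colon X\to Y$ be $1$-Lipschitz and strictly contracting on $I$,
and let $\delta>0$. For all sufficiently small $h>0$, there is a folded
map $g\colon R_h\to Y$ with $\|g-f\|\leq\delta$ on $R_h$.
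\end{lemma}
\begin{proof}
Divide $I$ by points $x=x_0,\dots,x_m=y$ into segments shorter than
$\delta/4$, and put $p_j=f(x_j)$. We define isometric embeddings $T_j$ of
the plane containing the strips into $Y$, with $T_j(x_j)=p_j$. Choose
any such $T_0$. Given $T_{j-1}$, put $q_j=T_{j-1}(x_j)$. Then
\begin{equation*}
 \|p_{j-1}-p_j\|<\|x_{j-1}-x_j\|=\|p_{j-1}-q_j\|.
\end{equation*}
Thus $p_j\neq q_j$, and the hyperplane $H_j$ of points equidistant from
$p_j$ and $q_j$ strictly separates $p_{j-1}$ from $q_j$. Let $\rho_j$ be
the reflection in $H_j$, and set $T_j=\rho_j\circ T_{j-1}$. Let
$\varphi_j\colon Y\to Y$ be the $1$-Lipschitz map that is the identity
on the side of $H_j$ containing $p_{j-1}$ and equals $\rho_j$ on the
other side. Define
\begin{equation*}
 g=\varphi_j\circ T_{j-1}\quad\text{on the cell }[x_{j-1},x_j]+[0,h]e,
 \qquad j=1,\dots,m.
\end{equation*}
For small $h$, the map $T_{j-1}$ sends the edge $x_{j-1}+[0,h]e$ to the
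side of $p_{j-1}$, and the edge $x_j+[0,h]e$ to the side of $q_j$. So
$g=T_{j-1}$ on the first edge and $g=T_j$ on the second, and the
definitions on adjacent cells agree. Since $g$ is $1$-Lipschitz on each
cell, it is $1$-Lipschitz on $R_h$. At every point of the $j$th cell it
equals $T_{j-1}$ or $T_j$, so it is folded with $2m$ pieces. Finally,
$g(x_j)=f(x_j)$ for all $j$, and the cells have diameter less than
$\delta/2$ when $h<\delta/4$. Hence $\|g-f\|\leq\delta$.
\end{proof}

\begin{lemma}[Crossing a folded strip]\label{lem:cross}
Let $g\colon R_h\to Y$ be folded with $M$ pieces, let $\theta>0$, and let
$f\colon R_h\to Y$ satisfy $\|f-g\|\leq\theta h/(2M)$. If an open set
$V\subset X$ contains $x+[0,h]e$ and is disjoint from $y+[0,h]e$, then
$\Lip(f,R_h\cap\partial V)\geq1-\theta$.
\end{lemma}
\begin{proof}
Each of the segments $I+(jh/M)e$, $j=0,\dots,M$, starts in $V$ and ends
outside $V$. Choose a point of $\partial V$ on each. Two of these $M+1$
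points, say $z$ and $z'$, lie in the same piece, and
$\|z-z'\|\geq h/M$. Therefore
\begin{equation*}
 \|f(z)-f(z')\|\geq\|z-z'\|-\theta h/M\geq(1-\theta)\|z-z'\|.\qedhere
\end{equation*}
\end{proof}

\section{Saturation on separable sets}\label{sec:separable}

From now on, $\E$ carries the topology of uniform convergence on bounded
sets, which is completely metrisable. A subset of $\E$ is
\emph{residual} if it contains a countable intersection of dense open
sets. By Baire's theorem, residual sets are dense. We first show that,
for a generic map, a strictly contracting boundary cannot cut a
separable section of $U$. The source $X$ may be nonseparable.

\begin{lemma}[Generic propagation]\label{lem:generic}
Let $E\subset X$ be a separable closed linear subspace with
$\dim E\geq2$, and let $O$ be a component of $U\cap E$. All $f$ in a
residual subset of $\E$ have the following property: if an open set
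$V\subset X$ meets $O$ and $\Lip(f,O\cap\partial V)<1$, then
$O\subset\cl V$.
\end{lemma}
\begin{proof}
For $n\geq1$ and distinct points $x,y$ with $I=[x,y]\subset O$, let
$\G(x,y,n)$ be the set of $f\in\E$ such that
$\Lip(f,O\cap\partial V)\geq1-1/n$ for every open $V\subset X$ with
\begin{equation}\label{eq:ends}
 O\cap B_{1/n}(x)\subset V,\qquad O\cap B_{1/n}(y)\cap V=\emptyset.
\end{equation}
We claim that the interior of $\G(x,y,n)$ is dense in $\E$.

\emph{Making room.}
Cover the compact set $I\subset U$ by open sets
$W_1,\dots,W_l\subset\Omega$ such that some $w_i\in\E$ is strictly
contracting on $W_i$. For $f_0\in\E$ and $0<t<1$, the map
\begin{equation*}
 f=(1-t)f_0+\frac tl\sum_{i=1}^lw_i\in\E
\end{equation*}
is $k$-Lipschitz on every $W_i$, for some $0\leq k<1$. It tends to $f_0$
as $t\to0$, so it suffices to approximate $f$. For all small $r>0$, the
convex set $N=I+B_{2r}(0)$ lies in $\bigcup_iW_i$, and thus
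$\Lip(f,N)\leq k$.

\emph{Inserting a strip.}
Take a unit vector $e\in E$ orthogonal to $y-x$. Lemma~\ref{lem:fold}
gives $h<\min\{r,1/n\}$ with $R_h\subset O$, and a folded map $g$ on
$R_h$ with $\|g-f\|\leq(1-k)r$. For $z\in R_h$ we have
$B_r(z)\subset N$, so \eqref{eq:gap} yields
\begin{equation*}
 \|g(z)-f(a)\|\leq\|z-a\|\qquad(a\notin N).
\end{equation*}
By Kirszbraun's theorem, $g$ extends to a member of $\E$ that equals $f$
outside $N$. Each point of $N$ is within $2r$ of $I$, so this extension
differs from $f$ by at most $5r$ everywhere. By Lemma~\ref{lem:cross}
with $\theta=1/n$, it is an interior point of $\G(x,y,n)$. Letting
$r\to0$ proves the claim.

\emph{Intersection.}
Let $D$ be a countable dense subset of $O$. The intersection of the sets
$\G(x,y,n)$ with $x,y\in D$ is residual. Let $f$ belong to it, and let
$V$ be an open set that meets $O$ but has $O\not\subset\cl V$. Since $O$
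is connected, some $z\in O$ lies in the closures of both $V\cap O$ and
$O\setminus\cl(V\cap O)$. These two sets are open in $E$. A ball of $E$
centred at $z$ and contained in $O$ therefore contains points
$x\in D\cap V$ and $y\in D\setminus\cl(V\cap O)$. Then $[x,y]\subset O$,
and \eqref{eq:ends} holds for all large $n$. Hence
$\Lip(f,O\cap\partial V)=1$.
\end{proof}

The property in Lemma~\ref{lem:generic} involves only $f|_O$, so it
survives changes of $f$ elsewhere. Accordingly, we say that $f\in\E$
\emph{protects} a set $K\subset\Omega$ if no $g\in\E$ that equals $f$ on
$K$ has a defect meeting $K$.

\begin{proposition}[Protecting a countable set]\label{prop:protect}
Every countable set $S\subset\Omega$ is contained in a separable set
$K\subset\Omega$ that is protected by all maps in a residual subset
of $\E$.
\end{proposition}
\begin{proof}
For $x\in S\cap U$, let $Z_x$ be the countable set given by
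Lemma~\ref{lem:witness} for the component of $U$ containing $x$. Join
$x$ to each point of $Z_x$ by a polygonal path in $U$. These paths lie
in a separable closed linear subspace $E_x$ with $\dim E_x\geq2$. The
component $O_x$ of $U\cap E_x$ containing $x$ then contains $Z_x$. Put
\begin{equation*}
 K=S\cup\bigcup_{x\in S\cap U}O_x.
\end{equation*}
The maps $f$ with the property of Lemma~\ref{lem:generic} for every
$O_x$ form a residual set. Suppose that $g\in\E$ equals such a map on
$K$ and has a defect $V$ meeting $K$. By Lemma~\ref{lem:replace},
$V\subset U$, so $V$ meets some $O_x$. Since
$\Lip(f,O_x\cap\partial V)\leq\Lip(g,\partial V)<1$, we obtain
$Z_x\subset O_x\subset\cl V$. The map $w\in\E$ of
Lemma~\ref{lem:replace} is then strictly contracting on $Z_x$, contrary
to the choice of $Z_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain} for separable sources]
If $L=0$, take $\widetilde u=v$. The same choice works if $L>0$ and
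$\dim X=1$. In that case $\Omega$ is a bounded interval, equality in the
triangle inequality shows that $v$ multiplies all distances by $L$, and
every nonempty open $V\subset\Omega$ has at least two boundary points.
In the remaining cases we rescale to $L=1$ and extend $v$ to $X$ by
Kirszbraun's theorem, so that \eqref{eq:setting} holds. It then suffices
to find $f\in\E$ without defects such that $\sup_Q\|f-v\|<\varepsilon$.

If $X$ is separable, apply Proposition~\ref{prop:protect} to a countable
dense set $S\subset\Omega$. Every defect would meet $S$. Hence the maps
without defects form a residual, and so dense, subset of $\E$.
\end{proof}

\section{Passage to nonseparable sources}\label{sec:nonseparable}

We protect one separable set at a time and then remove its closure from
the domain. Before the end of the recursion, the removed part is too
small to disconnect the domain, so Proposition~\ref{prop:protect} remains
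applicable.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:domain}]
We may again assume \eqref{eq:setting}. Let $\kappa>\aleph_0$ be the
least cardinality of a dense subset of $X$, and let
$\{x_\alpha\mid\alpha<\kappa\}$ be a dense subset of $\Omega$. We
construct separable sets $K_\alpha\subset\Omega$ and maps
$f_\alpha\in\E(\Omega,v)$, $\alpha<\kappa$, such that $f_\alpha=f_\beta$
on $K_\beta$ whenever $\beta<\alpha$.

Suppose that they are defined below $\alpha\leq\kappa$, and put
\begin{equation*}
 A_\alpha=(X\setminus\Omega)\cup\bigcup_{\beta<\alpha}K_\beta,
 \qquad\Omega_\alpha=X\setminus\cl A_\alpha.
\end{equation*}
The map equal to $v$ outside $\Omega$ and to $f_\beta$ on $K_\beta$,
$\beta<\alpha$, is $1$-Lipschitz on $A_\alpha$, because at any two points
it agrees with $v$ or with a single $f_\beta$. Let
$v_\alpha\colon X\to Y$ be a Kirszbraun extension of it, with $v_0=v$.

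\emph{The recursive step.}
Let $\alpha<\kappa$. We check that $(\Omega_\alpha,v_\alpha)$ satisfies
\eqref{eq:setting}. The closed linear span $F$ of
$\bigcup_{\beta<\alpha}K_\beta$ has a dense subset of cardinality less
than $\kappa$. It is thus a proper subspace, and
$\Omega_\alpha\supset\Omega\setminus F$ is dense in $\Omega$. It follows
that $\partial\Omega\subset\partial\Omega_\alpha$ and
$\Lip(v_\alpha,\partial\Omega_\alpha)=1$. Next, join two points
$x,y\in\Omega_\alpha$ by a polygonal path $P\subset\Omega$. The closed
span of $F\cup P$ is proper for the same reason, so some unit vector $e$
is orthogonal to it. For small $t>0$, the sets $[x,x+te]$, $P+te$ and
$[y+te,y]$ form a path in $\Omega_\alpha$. Hence $\Omega_\alpha$ is
connected.

Apply Proposition~\ref{prop:protect} to $(\Omega_\alpha,v_\alpha)$ and
$S=\{x_\alpha\}\cap\Omega_\alpha$. This gives a separable set
$K_\alpha\subset\Omega_\alpha$ containing $S$, and a map $f_\alpha$ that
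protects it in $\E(\Omega_\alpha,v_\alpha)$. For $\alpha=0$ we add to $S$
a countable dense subset of $Q\cap\Omega$, and choose $f_0$ with
$\sup_Q\|f_0-v\|<\varepsilon$.

\emph{The final map.}
Put $f=v_\kappa$. By continuity, $f=f_0$ on $Q$, and
$f\in\E(\Omega_\alpha,v_\alpha)$ for all $\alpha<\kappa$. Let
$V\subset\Omega$ be nonempty and open. It contains some $x_\beta$, which
lies in $K_\beta$ or in $\cl A_\beta$. In either case $V$ meets some
$K_\alpha$. For the least such $\alpha$ we have $V\subset\Omega_\alpha$.
Since $f=f_\alpha$ on $K_\alpha$ and $f_\alpha$ protects $K_\alpha$, the
set $V$ is not a defect of $f$.
\end{proof}

\section{Closed prescribed sets and scalar targets}\label{sec:existence}

Let $A\subset X$ be closed, let $u\colon A\to Y$ be Lipschitz, and put
$L=\Lip(u,A)$. If $A=\emptyset$ or $Y=\{0\}$, a constant map is an AMLE,
so we exclude these cases. In \eqref{eq:amle} only the inequality $\leq$
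needs proof, since the other follows from continuity.

\begin{proof}[Proof of Theorem~\ref{thm:closed} for $\dim Y\geq2$]
Each component $\Omega_i$ of $X\setminus A$ has
$\partial\Omega_i\subset A$. By Kirszbraun's theorem and
Theorem~\ref{thm:domain}, $u|_{\partial\Omega_i}$ has an extension that
is saturated on $\Omega_i$ with constant
$\Lip(u,\partial\Omega_i)\leq L$. Lemma~\ref{lem:pasting} with $B=A$
combines these maps and $u$ into an $L$-Lipschitz map $f$ on $X$.

Let $V\subset X\setminus A$ be nonempty and open, and put
$V_i=V\cap\Omega_i$. Then $\partial V_i\subset\partial V$, so
\begin{equation*}
 \Lip(f,\cl V_i)=\Lip(f,\partial V_i)\leq\Lip(f,\partial V).
\end{equation*}
Lemma~\ref{lem:pasting} with $B=\partial V$ gives
$\Lip(f,V)\leq\Lip(f,\partial V)$.
\end{proof}

The remaining case $Y=\R$ is Milman's theorem \cite{Milman}, which is
quoted at this point in \cite{Ciosmak}. For completeness we include the
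Perron argument \cite{Aronsson,Milman,Juutinen,ACJ}, using comparison
with cones \cite{CEG,PSSW} in a form that allows unbounded sets.

\begin{proof}[Proof of Theorem~\ref{thm:closed} for $Y=\R$]
A \emph{cone} with vertex $z$ and slope $k\geq0$ is a function
$C(x)=c+k\|x-z\|$, $c\in\R$. The sum of two cones is convex and, by the
triangle inequality, is least at the vertex of a steeper one. Thus
\begin{equation}\label{eq:cones}
 \{C+C'<0\}\text{ is convex and, if nonempty, contains one of the two
 vertices.}
\end{equation}
Call a continuous $g\colon X\to\R$ a \emph{subsolution} if, for every
cone $C$ with vertex $z$, each component of $\{g>C\}$ meets
$A\cup\{z\}$. Let $f$ be the supremum of all $L$-Lipschitz subsolutions
$g$ with $g\leq u$ on $A$. By \eqref{eq:cones}, these include
$u(a)-L\|\cdot-a\|$ for all $a\in A$. So $f$ is an $L$-Lipschitz
extension of $u$. It is a subsolution, since $\{f>C\}$ is the union of
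the sets $\{g>C\}$.

\emph{The function $-f$ is a subsolution.}
Otherwise there are a cone $C'$ with vertex $z'$ and a component $W$ of
$\{f<-C'\}$ that misses $A\cup\{z'\}$. We have $f=-C'$ on $\partial W$.
Comparing the values at $x\in W$ and at a point of
$[x,z']\cap\partial W$ shows that the slope of $C'$ is at most $L$. Let
$g=-C'$ on $W$ and $g=f$ elsewhere. Then $g$ is an $L$-Lipschitz
extension of $u$ by Lemma~\ref{lem:pasting}, and $g>f$ on $W$. Hence $g$
is not a subsolution: for some cone $C$ with vertex $z$, a component $G$
of $\{g>C\}$ misses $A\cup\{z\}$. Each component of $\{f>C\}$ that meets
$G$ would lie in $G$, so $f\leq C<g$ on $G$. Therefore $G\subset W$, and
$C+C'$ is negative on $G$ and zero on $\partial G$. By \eqref{eq:cones},
$G=\{C+C'<0\}$, and $G$ contains $z$ or $z'$. This is a contradiction.

\emph{Comparison.}
Let $V\subset X\setminus A$ be open, and let $C$ be a cone with vertex
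outside $V$. If $\pm f\leq C$ on $\partial V$, then $\pm f\leq C$ on
$V$, since a component of $\{\pm f>C\}$ meeting $V$ would lie in $V$.
Put $k=\Lip(f,\partial V)$. For $z\in\partial V$, the inequality
$|f-f(z)|\leq k\|\cdot-z\|$ holds on $\partial V$, and hence on $V$. For
$z\in V$ it therefore holds on $\partial(V\setminus\{z\})$, and hence on
$V$ as well. Thus $\Lip(f,V)\leq k$.
\end{proof}

\section*{Declaration on the use of artificial intelligence}
The arguments and text of this note were produced by a large language
model (Claude, Anthropic).

\end{document}
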